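\documentclass{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\MEE}[1]{\ensuremath{\mathsf{MEE}(#1)}}
\newcommand{\PMEE}[1]{\ensuremath{\mathsf{MEE}^{F/C}_{l/s}(#1)}}
\newcommand{\PTIME}{\ensuremath{\mathrm{P}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\CONP}{\ensuremath{\mathrm{coNP}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\size}{\mathit{size}}
\newcommand{\maj}{\mathit{maj}}
\newcommand{\cl}{\mathrm{cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\title{Minimization for Generalized Boolean Formulas:\\
A Simpler Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

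\begin{abstract}
Hemaspaandra and Schnoor classified the complexity of minimizing formulas over
an irreducible Boolean constraint language. The problem is in \PTIME\ for
affine, bijunctive and IHSB languages, \NP-complete for the other Horn and dual
Horn languages, and \CONP-hard for all remaining languages once literals are
added. We give a short proof whose only outside ingredients are Schaefer's
theorem and the \NP-hardness of Vertex Cover. It also covers some Horn
languages, such as $\set{c=a\wedge b}$, that the original argument overlooks.
We include a short proof of the companion dichotomy in the Post framework.
\end{abstract}

\section{Introduction}

Given a formula and a number $k$, the \emph{minimum equivalent expression}
problem (MEE) asks whether some formula of size at most $k$ computes the same
function. For unrestricted formulas, Buchfuhrer and Umans proved
$\Sigma^p_2$-completeness under Turing reductions~\cite{BU11}, and a recent
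preprint of Jaakkola presents a many-one reduction~\cite{Jaa26}. Restricted
formulas can be easier. Conjunctions of implications~\cite{AGU72} and 2CNF
formulas~\cite{Cha} can be minimized in polynomial time. For Horn formulas the
problem is \NP-complete~\cite{ADS86,BC94}, even with three literals per
clause~\cite{BCK13}; see~\cite{BG14,BCM26} for its approximability.

Hemaspaandra and Schnoor~\cite{HS11} treated such restrictions systematically,
in two settings.
\begin{itemize}
\item In the \emph{Post framework}, formulas and circuits are built from a
fixed set of connectives. Minimization is then in \PTIME\ or \CONP-hard
(Corollary~\ref{cor:post}).
\item In the \emph{CNF framework}, formulas are conjunctions of constraints
from a fixed language. Their main theorem (Theorem~\ref{thm:main}) divides the
\emph{irreducible} languages into a polynomial-time, an \NP-complete and a
\CONP-hard case.
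\end{itemize}

We prove both results without using any lemma of~\cite{HS11} or any earlier
theorem about minimization. The proof of the main theorem changes in three
ways.
\begin{enumerate}
\item The shapes of the irreducible relations follow from one observation:
there is a non-solution all of whose neighbors are solutions. This replaces two
case analyses over pairs of clauses.
\item In the tractable cases we count the necessary clauses directly. After the
variables with a forced value are removed, the IHSB case reduces to the
bijunctive one in two paragraphs. This replaces the rewriting procedure
of~\cite{HS11} and the eight facts that establish its correctness.
\item A single reduction from Vertex Cover handles all the hard Horn languages.
The original proof imports the reduction of Boros and \v{C}epek~\cite{BC94}, by
way of a structural claim that is false in general (Example~\ref{ex:and}).
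Our reduction is built around a most efficient clause of the language, and
never has to determine what that clause is.
\end{enumerate}
Ideas taken from earlier work are credited where they are used. All reductions
are polynomial-time many-one reductions.

\section{Minimization in the Post Framework}

Let $B$ be a finite set of Boolean functions. For a formula or circuit with
gates from $B$, the measure $\size_s$ counts the non-input gates and $\size_l$
counts the occurrences of variables. In a circuit, ``occurrences'' may be read
as input gates or as wires leaving them; the proofs work for both. We write
$\PMEE B$ for any of the four resulting minimization problems. Exchanging $0$
and $1$ in all functions of $B$ does not affect their complexity. Nothing in
this section is needed for Section~\ref{sec:cnf}.

\subsection{Tractable Cases: Polynomial-Time Algorithms}

An \emph{OR-function} has the form $c\vee x_{i_1}\vee\dots\vee x_{i_m}$ with
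$c\in\set{0,1}$ and $m\ge0$. Replacing $\vee$ by $\wedge$ or $\oplus$ defines
\emph{AND-} and \emph{XOR-functions}. For such connectives we show that the
minimum size eventually grows in a periodic pattern.

\begin{theorem}\label{thm:posteasy}
If $B$ consists of OR-functions, of AND-functions, or of XOR-functions, then
$\PMEE B\in\PTIME$.
\end{theorem}

\begin{proof}
By duality, let the operation $\star$ be $\vee$ or $\oplus$. Up to renaming,
the input computes $c\star x_1\star\dots\star x_n$ with all $x_i$ relevant. We
find $c$ and $n$ by evaluating it on the assignments with at most one $1$. It
remains to compute the minimum size $s_c(n)\in\mathbb N\cup\set\infty$ of this
function.

Let $f\in B$ have arity $a_f$ and $m_f$ relevant arguments. If $m_f\le1$ for
all $f$, then $n\le1$ and a finite table suffices. Otherwise, for $m_f\ge2$ put
\[
w_f=\begin{cases}
1&\text{for }\size_s,\\
a_f-1&\text{for $\size_l$ of formulas, if $B$ has no nullary function},\\
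m_f-1&\text{for $\size_l$ in all other cases}.
\end{cases}
\]
Let $n\ge2$. Putting an $f$-gate on top of an expression adds $m_f-1$ new
relevant variables at cost at most $w_f$. Here the irrelevant arguments receive
a variable in the first two cases, and a nullary function or the old output
gate in the third. Choose $f$ to minimize $\rho=w_f/(m_f-1)$, and let
$d=2(m_f-1)$. Adding two $f$-gates preserves $c$, so
$s_c(n+d)\le s_c(n)+2w_f$.

We also have $s_c(n)\ge\rho(n-1)$. In the third case this is clear, as
$\rho=1$. In the first two, the size is at least $\sum w_g\ge\rho\sum(m_g-1)$,
summed over the gates $g$ with $m_g\ge2$. The last sum is at least $n-1$,
because a tree of relevant wires joins the output to all $n$ variables.

Thus the sequence $s_c(n+id)-2iw_f$, $i=0,1,\dots$, is non-increasing and
bounded below, with values in $\mathbb Z\cup\set\infty$. It is therefore
eventually constant. Hence $s_c(n+d)=s_c(n)+2w_f$ for all large $n$, and a
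finite table that depends only on $B$ determines $s_c$.
\end{proof}

\subsection{Hardness Results}

As in~\cite{HS11}, we pad with a long conjunction and let two extra variables
play the constants. We start from the standard monotone encoding of
unsatisfiability, so that one reduction serves all cases and no classification
of the equivalence problem is needed. Let $\maj$ be the ternary majority
function.

\begin{theorem}\label{thm:posthard}
If a $B$-formula expresses $\maj(x,y,z)$, $x\wedge(y\vee z)$ or
$x\vee(y\wedge z)$, then $\PMEE B$ is \CONP-hard.
\end{theorem}

\begin{proof}
The third case is dual to the second. In the first two we translate each
$\set{\wedge,\vee}$-formula $H$ into a $B$-formula $H^*$, using new variables
$f$ and $t$.
\begin{itemize}
\item Given $\maj$, replace $a\wedge b$ by $\maj(a,b,f)$ and $a\vee b$ by
$\maj(a,b,t)$, and take the majority of the result, $f$ and $t$. Then $H^*$
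computes $H$ if $(f,t)=(0,1)$, the dual of $H$ if $(f,t)=(1,0)$, and $f$ if
$f=t$.
\item Given $g(x,y,z)=x\wedge(y\vee z)$, start with $t\wedge H$ and replace
$a\wedge b$ by $g(a,b,b)$ and $a\vee b$ by $g(t,a,b)$. Then
$H^*\equiv t\wedge H$.
\end{itemize}
Either translation preserves equivalence, returns $H$ at $(f,t)=(0,1)$, and
takes polynomial time on formulas of logarithmic depth.

Given a CNF formula $\varphi$, obtain $P$ by replacing each $\overline{x_i}$
with a new variable $x_i'$. With all conjunctions and disjunctions balanced,
let
\[
Q=\bigvee_i(x_i\wedge x_i'),\qquad
H=Q\vee(P\wedge z_1\wedge\dots\wedge z_{rk+2}),
\]
where $k$ is the size of $Q^*$ and $r$ is the largest arity in $B$. If
$\varphi$ is unsatisfiable, then $P$ implies $Q$: when $Q$ is false we have
$x_i'\le\overline{x_i}$ for all $i$, and $P$ is monotone. So $H^*\equiv Q^*$.
If $\varphi$ is satisfiable, some assignment makes $P$ true and $Q$ false. Then
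$H^*$ depends on all $rk+2$ variables $z_j$, which is impossible in size $k$.
So $\varphi\mapsto(H^*,k)$ is the required reduction.
\end{proof}

\subsection{Classification Theorem}

Post's lattice~\cite{Pos41} shows that every $B$ satisfies the hypothesis of
Theorem~\ref{thm:posteasy} or that of Theorem~\ref{thm:posthard}. In the usual
notation, a clone contained in none of $\mathrm V$, $\mathrm E$, $\mathrm L$
contains $\mathrm D_2$, $\mathrm S_{10}$ or $\mathrm S_{00}$.

\begin{corollary}[\cite{HS11}]\label{cor:post}
$\PMEE B$ is in \PTIME\ if $B$ consists of OR-functions, of AND-functions, or
of XOR-functions. For every other finite $B$ it is \CONP-hard.
\end{corollary}

\section{Minimization in the CNF Framework}\label{sec:cnf}

A \emph{constraint language} $\Gamma$ is a finite set of non-empty Boolean
relations. Applying one of them to variables, possibly with repetitions, gives
a \emph{$\Gamma$-clause}, and a conjunction of these is a
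\emph{$\Gamma$-formula}. Let $|\varphi|$ be the number of clauses of $\varphi$,
and $\opt(\varphi)$ the least $|\psi|$ over all $\Gamma$-formulas
$\psi\equiv\varphi$.

\medskip
\begin{tabular}{ll}
\textit{Problem:}&$\MEE\Gamma$\\
\textit{Input:}&A $\Gamma$-formula $\varphi$ and a number $k$\\
\textit{Question:}&Is $\opt(\varphi)\le k$?
\end{tabular}
\medskip

We may assume that $\psi$ uses only variables of $\varphi$, since any other
variable can be replaced by one of these. We name a clause by what it
expresses, so $x\vee x$ is the literal $x$. Clauses that are always true are
discarded, and the empty conjunction is true.

A \emph{NAND} is a disjunction of negative literals. A relation is
\begin{enumerate}
\item \emph{affine} if it is a conjunction of linear equations over
$\mathrm{GF}(2)$;
\item \emph{bijunctive} if it is a conjunction of disjunctions of at most two
literals;
\item \emph{Horn} if it is a conjunction of disjunctions with at most one
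positive literal each;
\item \emph{IHSB$-$} if it is a conjunction of literals, implications $x\to y$
and NANDs.
\end{enumerate}
Exchanging $0$ and $1$ turns the last two notions into \emph{dual Horn} and
\emph{IHSB$+$}. This exchange preserves $\opt$, so the dual cases need no
separate treatment. A language has one of these properties if all its relations
do. It is \emph{Schaefer} if it is affine, bijunctive, Horn or dual Horn. Let
$\Gamma^+=\Gamma\cup\set{x,\overline x}$.

\begin{theorem}[Schaefer~\cite{Sch78}]\label{thm:schaefer}
Satisfiability of $\Gamma^+$-formulas is in \PTIME\ if $\Gamma$ is Schaefer,
and \NP-complete otherwise.
\end{theorem}

For Schaefer languages we can therefore test in polynomial time whether a
formula implies a literal or a $\Gamma$-clause, by trying each falsifying
tuple. In particular we can test equivalence.

We often identify an assignment with its set of true variables. The models of a
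Horn formula are closed under intersection. So if some model contains a given
set, there is a least such model.

\subsection{Irreducible Relations}

\begin{definition}[\cite{HS11}]
A relation $R$ of arity $n$ is \emph{irreducible} if $R(x_1,\dots,x_n)$ is not
equivalent to a conjunction of constraints, over arbitrary relations, of arity
less than $n$. A language is irreducible if all its relations are.
\end{definition}

The \emph{neighbors} of a tuple are the tuples that differ from it in exactly
one position. Call $u\notin R$ \emph{critical} if all its neighbors lie in $R$.
In any formula for $R$, a constraint violated by a critical tuple must contain
every variable. So a relation with a critical tuple is irreducible. We need the
converse. Unary relations are literals or always true, so we consider $n\ge2$.

\begin{lemma}\label{lem:shape}
An irreducible relation $R$ of arity $n\ge2$ has a critical tuple $u$.
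Moreover:
\begin{enumerate}
\item If $n=2$, then $R$ is $=$, $\ne$, or a disjunction of two literals.
\item If $R$ is affine, it is a single linear equation.
\item If $R$ is Horn, then either $R$ is a NAND or, after permuting positions,
$u=(1,\dots,1,0)$ and $R$ contains every other tuple ending in $0$.
\item If $n\ge3$, then $R$ is not bijunctive, and it is IHSB$-$ only if it is a
NAND.
\end{enumerate}
\end{lemma}

\begin{proof}
Two neighboring tuples outside $R$ can be excluded by one constraint on $n-1$
variables. Without a critical tuple, such constraints would define $R$.

(1) The fourth tuple decides between a disjunction and an equation.
(2) The neighbors of $u$ span an affine hyperplane, and $R$ is a proper affine
subspace containing them.
(3) If $u$ had two zeros, it would be the intersection of two of its neighbors.
So it has at most one. Every tuple strictly below $u$ is an intersection of
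neighbors of $u$, and thus lies in $R$.
(4) A defining clause violated by $u$ has $n\ge3$ variables. In an IHSB$-$
definition it is a NAND, so $u=(1,\dots,1)$ and (3) applies.
\end{proof}

\begin{example}\label{ex:and}
The Horn relation $c=a\wedge b$ has the critical tuple $(a,b,c)=(1,1,0)$. So it
is irreducible, and by (4) it is not IHSB$-$. The \NP-hardness proof
in~\cite{HS11} rests on the claim that every irreducible Horn language that is
not IHSB$-$ contains a relation $x_1\wedge\dots\wedge x_k\to y$ with $k\ge2$.
The language $\set{c=a\wedge b}$ contains no such relation.
Theorem~\ref{thm:horn} shows that the classification is nevertheless correct.
\end{example}

\subsection{Tractable Cases: Polynomial-Time Algorithms}

Unsatisfiable inputs can be recognized in polynomial time and share one fixed
minimum formula. So throughout this subsection $\varphi$ is satisfiable.

\subsubsection{Frozen Variables}

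Let $\Gamma$ be irreducible, and bijunctive or IHSB$-$. By
Lemma~\ref{lem:shape}, every satisfiable $\Gamma$-clause is a disjunction of
literals or an \emph{equation} $x=y$ or $x\ne y$. Only NANDs can have more than
two variables. A variable is \emph{frozen} if it has the same value in all
models of $\varphi$.

\begin{lemma}\label{lem:frozen}
In polynomial time one can compute a satisfiable $\Gamma$-formula $\varphi'$
without frozen variables, together with the number
$\opt(\varphi)-\opt(\varphi')$.
\end{lemma}

\begin{proof}
Let $F$ be the set of frozen variables, and $\alpha$ the conjunction of the
literals that give their values. For $\psi\equiv\varphi$, obtain $\psi'$ by
substituting these values and deleting the clauses that become true. Each
surviving clause has at least two variables left, since otherwise it would be
false or freeze another variable. So it is unchanged or is a shortened NAND,
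which we can write by repeating a variable. Thus $\psi'$ is a $\Gamma$-formula
without frozen variables, and $\psi'\equiv\varphi'$.

Call a $\Gamma$-formula $\sigma$ \emph{forcing} if $\alpha\models\sigma$ and
$\sigma\wedge\varphi'\models\alpha$. Then $\sigma\wedge\varphi'\equiv\varphi$.
Conversely, the clauses deleted from $\psi$ are forcing, because $\varphi'$
implies the others. Hence $\opt(\varphi)-\opt(\varphi')$ is the least size $f$
of a forcing formula.

\emph{We have $f\ge|F|$.} Fix a forcing $\sigma$ and a model $\beta$ of
$\varphi$. The equations of $\sigma$ form a graph on $F$, in which a component
$X$ has at least $|X|-1$ edges. Flipping all of $X$ in $\beta$ preserves
$\varphi'$ and these equations, so it violates a disjunction of $\sigma$. The
literals of this disjunction that are true under $\beta$ all belong to $X$.
Different components therefore give different disjunctions, and we have counted
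$|F|$ clauses.

If every literal of $\alpha$ is a $\Gamma$-clause, then $f=|F|$. Otherwise, say
$x$ is frozen to $1$ and the literal $x$ is not a $\Gamma$-clause; the argument
for $0$ is symmetric. Then every disjunction in $\Gamma$ has a negative
literal. The all-$0$ assignment violates $\varphi$, so $\varphi$ has a clause
$u\ne v$, and $\Gamma$ must be bijunctive. By the count above, $\Gamma$ also
has a disjunction. So $\overline y$ or $y\to x$ is a $\Gamma$-clause.
\begin{itemize}
\item Suppose some $y$ is frozen to $0$. That clause and $x\ne y$ force $x$ and
$y$, and one more $\ne$-clause forces each further variable. So $f=|F|$.
\item Suppose all of $F$ is frozen to $1$. Then $u,v\notin F$, and the
disjunctions of a forcing formula are implications. The clauses $u\to x$,
$v\to x$ and $x\to x'$ for $x'\in F\setminus\set x$ are forcing. Conversely,
every forcing formula has a clause $w\to x'$ with $w\notin F$, or else setting
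$F$ to $0$ would satisfy it. If we choose $\beta$ with $\beta(w)=0$, the count
above omits this clause. So $f=|F|+1$.\qedhere
\end{itemize}
\end{proof}

\subsubsection{Bijunctive Formulas}

We apply the idea of transitive reduction~\cite{AGU72} to the usual implication
graph~\cite{APT79}. The language matters only inside the strong components.

\begin{theorem}\label{thm:bij}
If $\Gamma$ is irreducible and bijunctive, then $\MEE\Gamma\in\PTIME$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:frozen}, assume that no variable is frozen. The graph of a
formula has the literals as vertices. A clause $a\vee b$ gives the arcs
$\overline a\to b$ and $\overline b\to a$, and an equation gives the arcs of
its two disjunctions.

If $\psi\equiv\varphi$ implies $a\to b$, then its graph has a path from $a$ to
$b$. Indeed, suppose it has none. The literals reachable from $a$ or
$\overline b$ then include no complementary pair, since such a pair would give
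a path from $a$ to $b$, from $a$ to $\overline a$, or from $\overline b$ to
$b$, and the last two would freeze a variable. Making all these literals true
in any model gives a model of $\psi\wedge a\wedge\overline b$.

So $\psi\equiv\varphi$ exactly if both graphs have the same reachability
relation. The strong components of the graph of $\varphi$ are partially
ordered, and come in pairs $A\ne\overline A$ of mutual negations. A set of
clauses implied by $\varphi$ is therefore equivalent to $\varphi$ exactly if
\begin{enumerate}
\item it has an arc from $A$ to $A'$ whenever $A'$ is an immediate successor of
$A$, and
\item it connects each component strongly.
\end{enumerate}
No clause contributes to both tasks. In the first, a clause serves just a pair
$(A,A')$ and its mirror image $(\overline{A'},\overline A)$. One clause for
these two is necessary, and $\varphi$ supplies one.

The second task is separate for each pair $\set{A,\overline A}$, and it
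suffices to connect $A$. Let $n=|A|\ge2$. Inside $A$, a disjunction is a
one-way edge and an equation is a two-way edge. The relations $\to$ and $=$
join literals of equal sign, and the others join literals of opposite sign.
Which edges $\Gamma$ offers depends only on the signs. If both signs occur,
$\varphi$ itself shows that we can pass from either sign to the other.
\begin{itemize}
\item If the available two-way edges connect $A$, a spanning tree of $n-1$ of
them is optimal.
\item Otherwise at least $n$ edges are needed, because a tree with a one-way
edge is not strongly connected. If $\Gamma$ offers $\to$ or $=$, a cycle
through the positive and then the negative literals attains $n$.
\item In the remaining case all edges are one-way and join opposite signs. Let
the more frequent sign occur $p$ times. Each of these $p$ literals needs its
own incoming and outgoing edge, and an alternating closed walk through $A$
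attains $2p$.\qedhere
\end{itemize}
\end{proof}

\subsubsection{IHSB$+$ and IHSB$-$ Formulas}

Treating the implications separately from the long clauses is the idea
of~\cite{HS11}. Without frozen variables, it requires no rewriting.

\begin{theorem}\label{thm:ihsb}
If $\Gamma$ is irreducible and IHSB$-$ or IHSB$+$, then $\MEE\Gamma\in\PTIME$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be IHSB$-$, and assume that no variable is frozen. Every
$\psi\equiv\varphi$ then consists of NANDs and a part $\psi_\to$ made of
implications and equalities. The least model of $\psi_\to$ containing a
variable $x$ lies inside a model of $\psi$, so it satisfies the NANDs. It is
thus the least model of $\varphi$ containing $x$. Hence $\psi_\to$ and
$\varphi$ imply the same implications $x\to y$, and so
$\psi_\to\equiv\varphi_\to$. Theorem~\ref{thm:bij}, applied to the implication
and equality relations of $\Gamma$, minimizes this part.

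For a NAND $C$, let $\cl(C)$ be the least model of $\varphi_\to$ containing its
variables. Among the models of $\varphi_\to$, the clause $C$ excludes exactly
the supersets of $\cl(C)$. So the inclusion-minimal sets $\cl(C)$ with $C$ in
$\psi$ are the minimal models of $\varphi_\to\wedge\neg\varphi$, whatever
$\psi$ is. Keeping one NAND of $\varphi$ for each of these sets is therefore
sufficient and optimal.
\end{proof}

\subsubsection{Affine Formulas}

Here the argument is that of~\cite{HS11}.

\begin{theorem}\label{thm:affine}
If $\Gamma$ is irreducible and affine, then $\MEE\Gamma\in\PTIME$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:shape}, each clause is one linear equation. Equivalent
solvable systems have equal rank, so a basis chosen from the clauses of
$\varphi$ is a minimum formula.
\end{proof}

\subsection{Hardness Results}

From now on, $r$ is the largest arity in $\Gamma$.

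\subsubsection{Minimization and Satisfiability}

\begin{theorem}\label{thm:conp}
If $\Gamma$ is not Schaefer, then $\MEE{\Gamma^+}$ is \CONP-hard.
\end{theorem}

\begin{proof}
Given a $\Gamma^+$-formula $\varphi$, add the unit clauses $x_1,\dots,x_{2r+1}$
on new variables. If $\varphi$ is unsatisfiable, the result is equivalent to
the two clauses $x_1\wedge\overline{x_1}$. Otherwise it depends on more than
$2r$ variables and needs more than two clauses. Now apply
Theorem~\ref{thm:schaefer}.
\end{proof}

\subsubsection{\NP-completeness Results}

Let $\Gamma$ be irreducible and Horn, but not IHSB$-$. A \emph{rule} is an
implication $b_1\wedge\dots\wedge b_m\to y$ on distinct variables, with
$m\ge1$ \emph{premises} $b_i$ and \emph{conclusion} $y$. We simulate rules by
the customary chain of binary conjunctions.

\begin{lemma}\label{lem:gadget}
The implication $x\to y$ is a single $\Gamma$-clause. Every rule has a
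\emph{gadget}: a $\Gamma$-formula of linear size, with additional private
variables, such that
\begin{enumerate}
\item an assignment to the variables of the rule extends to a model of the
gadget exactly if it satisfies the rule;
\item the all-$1$ assignment is a model, and setting premises to $0$ turns
models into models.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $R\in\Gamma$ that is not IHSB$-$. It is not a NAND, and its arity is at
least $3$, as Horn relations of smaller arity are IHSB$-$. Order its positions
as in Lemma~\ref{lem:shape}(3) and let $S(a,b,c)=R(a,b,\dots,b,c)$. Then $S$
contains $000$, $010$, $100$ and $111$, but not $110$. If $101\notin S$, then
$S(x,y,x)$ expresses $x\to y$. If $011\notin S$, then $S(y,x,x)$ does.
Otherwise $S$ contains the intersection $001$ of these tuples, and $S(x,x,y)$
does.

The gadget has private variables $c_1,\dots,c_m,d_2,\dots,d_m$. Writing $d_1$
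for $c_1$, its clauses are
\[
b_i\to c_i\quad(1\le i\le m),\qquad
S(d_{i-1},c_i,d_i)\quad(2\le i\le m),\qquad d_m\to y.
\]
They imply the rule, and a model of the rule extends by $c_i=b_i$ and
$d_i=b_1\wedge\dots\wedge b_i$. Property (2) is immediate.
\end{proof}

Two ingredients of the reduction are known. If each vertex of a graph is
implied by the conjunction of its neighbors, then the sets that imply all
vertices are the vertex covers~\cite{LO78}. If many new variables each imply
all vertices, then each must pay for such a set, and the cost of the rest of
the formula becomes negligible~\cite{BDMT10,BG14}. For a general $\Gamma$ there
is an obstacle: one clause may do the work of several implications. We
therefore measure how much work one clause can do.

\begin{definition}
Let $Z$ and $Y$ be disjoint finite sets of variables. We call the elements of
$Z$ \emph{sources}, and the implications $z\to y$ with $z\in Z$, $y\in Y$
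\emph{links}. A \emph{trade} consists of such sets, a $\Gamma$-formula
$\theta(Z,Y)$ and a $\Gamma$-clause $C(Z,Y)$, such that
\begin{enumerate}
\item $\theta$ holds whenever all of $Y$ is true, and
\item $\theta\wedge C\equiv\theta\wedge\Lambda$ for some set $\Lambda$ of
links.
\end{enumerate}
Its \emph{price} is the least possible $|\Lambda|$.
\end{definition}

By (1) and closure under intersection,
\begin{equation}\tag{$*$}
\text{a model of $\theta$ remains a model when sources are set to $0$.}
\end{equation}
For $z\in Z$, the set $\set z\cup Y$ satisfies $\theta\wedge\Lambda$. So the
least model of $\theta\wedge C$ containing $z$ has the form $\set z\cup T_z$
with $T_z\subseteq Y$. Given $\theta$, the clause $C$ is then equivalent to the
conjunction of all links $z\to y$ with $z\in Z$ and $y\in T_z$.

\begin{lemma}\label{lem:price}
Every trade has price at most $r^2$.
\end{lemma}

\begin{proof}
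Let $\Lambda_0$ consist of the links $z\to y$ with $y\in T_z$ whose two
variables both occur in $C$. For $z\in Z$, let $M\subseteq\set z\cup T_z$ be
the least model of $\theta\wedge\Lambda_0$ containing $z$. If $z$ occurs in
$C$, then $M$ agrees with $\set z\cup T_z$ on the variables of $C$. If not, it
agrees there with $M\setminus\set z$, which satisfies $\theta\wedge\Lambda$ by
$(*)$. Either way $M$ satisfies $C$, so $M=\set z\cup T_z$. Hence
$\theta\wedge\Lambda_0\equiv\theta\wedge C$.
\end{proof}

\begin{theorem}\label{thm:horn}
If $\Gamma$ is irreducible and Horn, but not IHSB$-$, then $\MEE\Gamma$ is
\NP-complete.
\end{theorem}

\begin{proof}
The problem is in \NP\ because equivalence is in \PTIME. For hardness, use
Lemma~\ref{lem:price} to fix a trade $(Z,Y,\theta,C)$ of maximum price $e$. It
depends only on $\Gamma$. A single link with empty $\theta$ shows that $e\ge1$.
For $z\in Z$, let $k_z$ be the least size of a set $K\subseteq T_z$ such that
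$\theta$, $z$ and $K$ together imply all of $T_z$. The links from each $z$ to
such a set can replace $C$, so $\sum_z k_z\ge e$.

Let $G=(V,E)$ be a simple graph with $V\ne\emptyset$, and let $\tau$ be its
minimum vertex cover size. For each $v\in V$ take a copy
$Y^v=\set{y^v\mid y\in Y}$ of $Y$. Let $\chi$ consist of the formulas
$\theta(Z,Y^v)$ and the gadgets for the rules
\[
\Bigl(z\wedge\bigwedge_{uv\in E}\ \bigwedge_{x\in T_z}x^u\Bigr)\to y^v
\qquad(v\in V,\ z\in Z,\ y\in T_z).
\]
Put $t=|\chi|\ge1$, and take $t$ further copies $Z_j=\set{z_j\mid z\in Z}$ of
$Z$. Let $\varphi$ consist of $\chi$ and the implications
\[
z_j\to z,\qquad z_j\to y^v
\qquad(1\le j\le t,\ z\in Z,\ v\in V,\ y\in T_z).
\]
We will show that
\[
t\tau\le\opt(\varphi)\le t(\tau+|Z|+1).
\]
This gives a reduction from Vertex Cover, which is \NP-hard~\cite{Kar72}.
Indeed, let $G$ consist of $q=|Z|+2$ disjoint copies of a graph $H$. Then $H$
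has a vertex cover of size at most $k$ exactly if
$\opt(\varphi)\le t(qk+q-1)$.

\medskip\noindent\emph{Upper bound.}
Let $U$ be a minimum vertex cover. Every $v\notin U$ has all its neighbors in
$U$, so the rules let us drop the implications $z_j\to y^v$ with $v\notin U$.
By $(*)$, the formula $\chi$ and the clauses $z_j\to z$ imply
$\theta(Z_j,Y^v)$. So for each $j$ and each $v\in U$, the single clause
$C(Z_j,Y^v)$ can replace all implications from $Z_j$ to $Y^v$. This leaves
$t+t|Z|+t\tau$ clauses.

\medskip\noindent\emph{Lower bound.}
Let $\psi\equiv\varphi$, and now take $Z_1\cup\dots\cup Z_t$ as the sources.
Then $\varphi$ consists of $\chi$ and links, and it holds whenever all
non-sources are true. So in any formula equivalent to $\varphi$ that contains
$\chi$, each further clause forms a trade with the rest of the formula.
Starting from $\chi\wedge\psi$, replace the clauses of $\psi$ one at a time by
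at most $e$ links each. We obtain a set $\Lambda$ of links with
\[
\chi\wedge\Lambda\equiv\varphi,\qquad|\Lambda|\le e|\psi|.
\]
It suffices to show that at least $k_z\tau$ links of $\Lambda$ start at each
$z_j$, for then $e|\psi|\ge t\tau\sum_zk_z\ge t\tau e$.

Fix $z_j$, and let $K$ be the set of conclusions of its links in $\Lambda$. Let
$K_v$ be the set of those $y\in T_z$ for which $K$ contains $y^v$, or a private
variable of a gadget with conclusion $y^v$. Then $\sum_v|K_v|\le|K|$. So we are
done if the vertices $v$ with $|K_v|\ge k_z$ form a vertex cover.

Suppose instead that $|K_u|,|K_v|<k_z$ for an edge $uv$. For $w\in\set{u,v}$,
the definition of $k_z$ gives a model $\set z\cup M_w$ of $\theta$ with
$K_w\subseteq M_w\subsetneq T_z$. The set
\[
\set{z_j,z}\cup\set{y^w\mid y\in T_z,\ w\in V}
\]
satisfies the copies of $\theta$, the rules and the links of $\varphi$. So it
extends to a model of $\varphi$, and this model contains $K$. In it, set $y^w$
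to $0$ for $w\in\set{u,v}$ and $y\in T_z\setminus M_w$. The copies of $\theta$
still hold, and so do the gadgets whose conclusion is unchanged. A rule whose
conclusion has changed has a false premise: either an element of
$Z\setminus\set z$, or a variable at the other end of the edge $uv$. We can
therefore satisfy its gadget by reassigning the private variables.

By the definition of $K_u$ and $K_v$, no variable of $K$ has changed. So the
new assignment satisfies $\chi\wedge\Lambda$. But it violates a link
$z_j\to y^v$ of $\varphi$, a contradiction.
\end{proof}

\subsection{Classification Theorem}

\begin{theorem}[\cite{HS11}]\label{thm:main}
For every irreducible constraint language $\Gamma$:
\begin{enumerate}
\item $\MEE\Gamma$ is in \PTIME\ if $\Gamma$ is affine, bijunctive, IHSB$+$ or
IHSB$-$.
\item $\MEE\Gamma$ is \NP-complete if $\Gamma$ is none of these, but is Horn or
dual Horn.
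\item In all other cases $\Gamma$ is not Schaefer, and $\MEE{\Gamma^+}$ is
\CONP-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{thm:bij}, \ref{thm:ihsb} and~\ref{thm:affine} give (1).
Theorem~\ref{thm:horn} and duality give (2), and Theorem~\ref{thm:conp}
gives~(3).
\end{proof}

\section{Conclusion and Open Questions}

The tractable part of the main theorem comes down to counting clauses, and the
Horn part to one extremal choice. The Horn reduction uses irreducibility only
in Lemma~\ref{lem:gadget}. It therefore also applies to reducible Horn
languages, for instance to every finite one that contains $a\wedge b\to c$ or
$c=a\wedge b$.

Two finite objects were shown to exist without being constructed: the table in
Theorem~\ref{thm:posteasy} and the trade of maximum price. This is enough,
because $B$ and $\Gamma$ are fixed, but explicit bounds on their sizes would be
of interest. Like~\cite{HS11}, we do not determine the exact complexity of the
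\CONP-hard cases, or whether the literals can be omitted in
Theorem~\ref{thm:main}(3).

\begin{thebibliography}{BDMT10}

\bibitem[ADS86]{ADS86}
G.~Ausiello, A.~D'Atri, and D.~Sacc\`a.
Minimal representation of directed hypergraphs.
\emph{SIAM Journal on Computing}, 15(2):418--431, 1986.

\bibitem[AGU72]{AGU72}
A.~Aho, M.~Garey, and J.~Ullman.
The transitive reduction of a directed graph.
\emph{SIAM Journal on Computing}, 1(2):131--137, 1972.

\bibitem[APT79]{APT79}
B.~Aspvall, M.~Plass, and R.~Tarjan.
A linear-time algorithm for testing the truth of certain quantified Boolean
formulas.
\emph{Information Processing Letters}, 8(3):121--123, 1979.

\bibitem[B\v{C}94]{BC94}
E.~Boros and O.~\v{C}epek.
On the complexity of Horn minimization.
DIMACS Technical Report 94-07, 1994.

\bibitem[B\v{C}K13]{BCK13}
E.~Boros, O.~\v{C}epek, and P.~Ku\v{c}era.
A decomposition method for CNF minimality proofs.
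\emph{Theoretical Computer Science}, 510:111--126, 2013.

\bibitem[B\v{C}M26]{BCM26}
E.~Boros, O.~\v{C}epek, and K.~Makino.
A polynomial time approximation for the minimization of implication systems and
Horn CNFs.
arXiv:2611.20239, 2026.

\bibitem[BDMT10]{BDMT10}
A.~Bhattacharya, B.~DasGupta, D.~Mubayi, and G.~Tur\'an.
On approximate Horn formula minimization.
In \emph{Proc.\ ICALP}, 2010.

\bibitem[BG14]{BG14}
E.~Boros and A.~Gruber.
Hardness results for approximate pure Horn CNF formulae minimization.
\emph{Annals of Mathematics and Artificial Intelligence}, 71, 2014.
arXiv:1204.3529.

\bibitem[BU11]{BU11}
D.~Buchfuhrer and C.~Umans.
The complexity of Boolean formula minimization.
\emph{Journal of Computer and System Sciences}, 77(1):142--153, 2011.

\bibitem[Cha]{Cha}
T.~Chang.
\emph{Horn formula minimization}.
Master's thesis, Rochester Institute of Technology. Cited after~\cite{HS11}.

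\bibitem[HS11]{HS11}
E.~Hemaspaandra and H.~Schnoor.
Minimization for generalized Boolean formulas.
In \emph{Proc.\ IJCAI}, 2011. We refer to the full version, arXiv:1104.2312.

\bibitem[Jaa26]{Jaa26}
R.~Jaakkola.
Propositional formula minimization is $\Sigma_2^p$-complete under many-one
reductions.
arXiv:2610.34516, 2026.

\bibitem[Kar72]{Kar72}
R.~Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem[LO78]{LO78}
C.~Lucchesi and S.~Osborn.
Candidate keys for relations.
\emph{Journal of Computer and System Sciences}, 17(2):270--279, 1978.

\bibitem[Pos41]{Pos41}
E.~Post.
\emph{The Two-Valued Iterative Systems of Mathematical Logic}.
Annals of Mathematics Studies 5. Princeton University Press, 1941.

\bibitem[Sch78]{Sch78}
T.~Schaefer.
The complexity of satisfiability problems.
In \emph{Proc.\ STOC}, pages 216--226, 1978.

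\end{thebibliography}

\end{document}
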